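# A short proof that the weak bijection is compatible with charge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lapointe and Pinto proved that the charge of standard $k$-tableaux is compatible with the weak bijection of Lam, Lapointe, Morse and Shimozono. We give a short proof. It attaches to each cell of a $k$-shape an integer, its depth, which is symmetric under transposition and which a row move does not change outside the rows it lengthens. The proof needs none of the explicit pushout rules.

## 1. Introduction

Fix $k\ge2$. The weak bijection of [LLMS] sends a standard $k$-tableau to a standard $(k-1)$-tableau together with an equivalence class of paths in the poset of $k$-shapes. We prove the main theorem of [LP], together with its companion for cocharge.

**Theorem** ([LP, Theorem 1 and §10]). *If the weak bijection sends the standard $k$-tableau $Q$ to $(R,[\mathbf p])$, then*
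$$\operatorname{ch}(Q)=\operatorname{ch}(R)+\operatorname{ch}(\mathbf p),\qquad \operatorname{coch}(Q)=\operatorname{coch}(R)+\operatorname{coch}(\mathbf p).$$

**Previous work.** The only earlier proof I know is the original one [LP, §§9–10]. It extends charge and cocharge separately to $k$-shape tableaux, using "$k$-connected rows". It relates the two extensions through a series of lemmas on the relative positions of consecutive letters. It then determines, configuration by configuration, how row moves and column moves affect connected rows. Dalal [D] later proved Morse's nonnegative formulas for the statistics, and Morse and Schilling [MS] described an affine charge in terms of bounded partitions. Those works reformulate the statistic; [D] quotes the theorem from [LP].

**What is new.** The contribution is the proof. Depth is well defined and symmetric under transposition by a two-line sign argument (Lemma 1). This has three consequences.

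- The relation between charge and cocharge reduces to two one-line identities, with no cases (Lemma 2).
- Row moves are handled using only that they are horizontal strips preserving the row shape (Lemmas 3 and 4). The eight pushout rules never appear.
- Column moves follow by transposition.

No lemma of [LP] is used. We do keep its outer plan: change the tableau one move at a time, watching top cells for row moves and bottom cells for column moves. The bead encoding of partitions is classical. Our chains are relatives of the connected rows of [LP] and the bounce paths of [BMPS].

Section 2 recalls the objects in the statement. The proof occupies Sections 3–5.

## 2. The objects

The material here is from [LLMS], except for the charge and cocharge of a tableau and the arrangement into ladders, which are from [LP].

Rows are numbered from the bottom, $\lambda'$ is the transpose of $\lambda$, and $h_\lambda$ denotes hook length. The addable and removable corners of a partition lie on distinct diagonals. In formulas we identify a corner $(i,j)$ with its diagonal index $j-i$. We write $[P]$ for $1$ if $P$ is true and $0$ otherwise.

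### Shapes, covers and moves

The *boundary* $\partial\lambda$ is the set of cells of hook length at most $k$. The sequences $\operatorname{rs}(\lambda)$ and $\operatorname{cs}(\lambda)$ count its cells by rows and by columns. If both are weakly decreasing, $\lambda$ is a *$k$-shape*. All $k$-cores and $(k+1)$-cores are $k$-shapes.

A *string* $\mu/\lambda$ consists of addable corners $a_1<\dots<a_\ell$ of $\lambda$ with $a_{t+1}-a_t\in\{k,k+1\}$. Its *top* is $a_1$ and its *bottom* is $a_\ell$. Adding the string puts its cells into the boundary and expels the $\ell-1$ cells $(\operatorname{row}a_{t+1},\operatorname{col}a_t)$. It also expels the following two cells when they exist, and no others [LLMS, §2.3]:

1. the cell of $\lambda$ of hook length $k$ in the row of $a_1$;
2. the cell of $\lambda$ of hook length $k$ in the column of $a_\ell$.

A string between $k$-shapes is a *cover* if neither cell exists. A cover therefore changes $\operatorname{rs}$ only by adding $1$ in the row of its top. It is *maximal* if it is not part of a longer string on $\lambda$. A string has *row type* if only the first cell exists; it then preserves $\operatorname{rs}$.

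A *row move* $\nu/\lambda$ leads from a $k$-shape $\lambda$ to a $k$-shape $\nu$ by successively adding row-type strings whose tops lie in consecutive columns, from left to right. The strings must be translates: their added and expelled cells have the same relative positions, and corresponding rows and columns contain equally many boundary cells. A *column move* is the transpose of a row move. All we use about row moves is the following.

> **(M)** If $\nu/\lambda$ is a row move, then $\operatorname{rs}(\nu)=\operatorname{rs}(\lambda)$ and $\nu/\lambda$ is a horizontal strip.

The first assertion is immediate. The second is a basic fact from [LLMS, §2], reproved in the appendix for completeness.

A *path* is a sequence of moves. Its charge is the number of cells in its column moves, and its cocharge is the number of cells in its row moves. Equivalent paths have by definition the same endpoints and charge, and hence the same cocharge.

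### Tableaux and charge

A *$k$-shape tableau* is a chain $\emptyset=\lambda^0\subset\dots\subset\lambda^N$ in which each $c_n=\lambda^n/\lambda^{n-1}$ is a cover. Note that $|c_1|=1$. For $e\in\{k,k+1\}$, a standard $(e-1)$-tableau is such a chain consisting of $e$-cores, with $c_n$ the set of cells containing the letter $n$ [LLMS, §4].

For a removable corner $a$ and an addable corner $b$ of the same partition, put
$$\varepsilon_e(a,b)=\begin{cases}\lceil (b-a)/e\rceil&\text{if }a<b,\\ 1-\lceil (a-b)/e\rceil&\text{if }b<a.\end{cases}$$
A standard $(e-1)$-tableau has charge $\sum_n\operatorname{ch}_n$ and cocharge $\sum_n\operatorname{coch}_n$, where $\operatorname{ch}_1=\operatorname{coch}_1=0$ and
$$\begin{aligned}
\operatorname{ch}_{n+1}-\operatorname{ch}_n&=\varepsilon_e(\operatorname{top}c_n,\operatorname{top}c_{n+1}),\\
\operatorname{coch}_{n+1}-\operatorname{coch}_n&=1-\varepsilon_e(\operatorname{bot}c_n,\operatorname{bot}c_{n+1}).
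\end{aligned}\tag{1}$$
This is the definition in [LP, §4]. Indeed, $a$ is weakly above $b$ exactly when $a<b$. Moreover, $\lceil|b-a|/e\rceil-1$ counts the diagonals strictly between $a$ and $b$ that are congruent to $a$ modulo $e$, and equally those congruent to $b$.

### The weak bijection

A *row square* is a diagram of $k$-shapes
$$\begin{array}{ccc}
\lambda&\xrightarrow{\ m\ }&\nu\\
{\scriptstyle c}\downarrow&&\downarrow{\scriptstyle\tilde c}\\
\mu&\xrightarrow{\ \tilde m\ }&\eta
\end{array}$$
in which $c,\tilde c$ are covers, each of $m,\tilde m$ is a row move or empty, and **$m$ is empty or $c$ is maximal**. A *column square* is the transpose of a row square. A square with $m$ and $\tilde m$ both empty is *trivial*, and is of both kinds.

The weak bijection is computed as follows ([LLMS, §7]; the standard case is written out in [LP, §§6–7]). Let $c_1,\dots,c_N$ be the covers of $Q$, and let $\mathbf p_0$ be the empty path. Stage $n$ carries $c_n$ along $\mathbf p_{n-1}$ through a row of squares.

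- If the current cover is not maximal, it is extended below or above. This gives a row or column square with $m$ empty.
- If it is maximal, it is pushed out along the next move $m$. This gives a square of the same kind as $m$.

The stage ends when the path is exhausted and the cover is maximal. That cover is the $n$th cover of $R$, and the lower sides of the squares form $\mathbf p_n$. Finally $\mathbf p=\mathbf p_N$. We will not need to know how $\tilde c$ and $\tilde m$ are chosen.

Say that two $k$-shape tableaux $(\lambda^n)$ and $(\nu^n)$ form a *row ladder* if $\lambda^{n-1},\nu^{n-1},\lambda^n,\nu^n$ form a row square for every $n$. Its *last move* is $\nu^N/\lambda^N$. Define column ladders likewise.

Insert a column of trivial squares above each extension square, and continue each empty move downward by trivial squares. The computation becomes a rectangular grid in which every column is a ladder. Thus:

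> **(L)** $Q$ is joined to $R$ by a sequence of row and column ladders whose nonempty last moves form $\mathbf p$.

## 3. Depth

For a partition $\lambda$ and $i,j\ge1$, call $y_i=\lambda_i-i$ the *bead* of row $i$, and $z_j=j-1-\lambda'_j$ the *hole* of column $j$. Every integer is a bead or a hole, but not both [Mac, I.1]. We have $(i,j)\in\lambda$ exactly when $z_j<y_i$, and then $h_\lambda(i,j)=y_i-z_j$. The following facts are immediate.

- $\lambda_i$ is the number of holes less than $y_i$, and $\operatorname{rs}(\lambda)_i$ is the number of holes in $[y_i-k,y_i]$.
- A removable corner $a$ corresponds to a hole $a-1$ followed by a bead $a$. An addable corner $b$ corresponds to a bead $b-1$ followed by a hole $b$. In each case these are the hole of the corner's column and the bead of its row.
- Transposition acts by $x\mapsto-1-x$ and exchanges beads with holes.

A *hole chain* is an infinite increasing sequence of holes with all steps in $\{k,k+1\}$. A *bead chain* is an infinite decreasing sequence of beads with all steps in $\{k,k+1\}$.

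**Lemma 1.** *In a $k$-shape, every hole starts a hole chain and every bead starts a bead chain. For any hole chain $u_0<u_1<\cdots$, any bead chain $v_0>v_1>\cdots$, and any $n\ge0$,*
$$u_n<v_0\iff u_0<v_n .$$

*Proof.* Let $z$ be a hole. Suppose $z+k$ and $z+k+1$ are both beads, say of rows $i+1$ and $i$. The interval $[z,z+k]$ has one more hole than $[z+1,z+k+1]$. So $\operatorname{rs}_{i+1}>\operatorname{rs}_i$, which is impossible. Hence hole chains can always be continued. By transposition, so can bead chains.

The integers $v_{n-t}-u_t$, for $t=0,\dots,n$, are nonzero, since no bead is a hole. Consecutive ones differ by at most $1$, so they all have the same sign. ∎

Given a hole $z$ and a bead $y$ of a $k$-shape $\lambda$, choose chains with $u_0=z$ and $v_0=y$, and set
$$D(z,y)=\#\{n\ge0:u_n<y\}=\#\{n\ge0:z<v_n\}.\tag{2}$$
The two counts agree by Lemma 1. The first does not involve the choice of bead chain, and the second does not involve the choice of hole chain. So $D(z,y)$ depends on neither.

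We call $D(z_j,y_i)$ the *depth* of the position $(i,j)$. It is zero outside $\lambda$. By (2), the depth of $(i,j)$ in $\lambda$ equals the depth of $(j,i)$ in $\lambda'$.

For example, the $4$-shape $(5,3,2,1)$ has beads $4,1,-1,-3,-5,-6,\dots$. Its cell $(1,1)$ has depth $2$, as one sees from the hole chain $-4,0,5,\dots$ or from the bead chain $4,-1,-5,\dots$.

For a removable corner $a$ and an addable corner $b$ of $\lambda$, define
$$\omega_\lambda(a,b)=D(a-1,b-1)-D(b,a)+[b<a].\tag{3}$$
The two depths here are those of the positions $(\operatorname{row}b,\operatorname{col}a)$ and $(\operatorname{row}a,\operatorname{col}b)$.

**Lemma 2.** *Let $\lambda$ be a $k$-shape.*

(a) *If $\lambda$ is an $e$-core with $e\in\{k,k+1\}$, then $\omega_\lambda=\varepsilon_e$.*

(b) *For strings $c=\lambda/\kappa$ and $c^+=\mu/\lambda$,*
$$\omega_\lambda(\operatorname{bot}c,\operatorname{bot}c^+)-\omega_\lambda(\operatorname{top}c,\operatorname{top}c^+)=|c^+|-|c|.$$

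*Proof.* (a) There is no hook of length $e$, so $z,z+e,z+2e,\dots$ is a hole chain for every hole $z$. Hence $D(z,y)=\lceil(y-z)/e\rceil$ when $z<y$. Substitute this in (3).

(b) Let $a<a^+$ be consecutive cells of $c$, and let $b$ be any addable corner. A hole chain may begin $a-1,\ a^+-1$, and a bead chain may begin $a^+,\ a$. Dropping their first terms in (2) gives
$$\omega_\lambda(a,b)-\omega_\lambda(a^+,b)=[a<b]+[b<a^+]+[b<a]-[b<a^+]=1.$$

Now let $b<b^+$ be consecutive cells of $c^+$, and let $a$ be any removable corner. A bead chain may begin $b^+-1,\ b-1$, and a hole chain may begin $b,\ b^+$. Therefore
$$\omega_\lambda(a,b^+)-\omega_\lambda(a,b)=[a<b^+]+[b<a]+[b^+<a]-[b<a]=1.$$

Apply the first identity $|c|-1$ times and the second $|c^+|-1$ times. ∎

## 4. Row moves

**Lemma 3.** *Let $\nu/\lambda$ be a row move, and suppose $\nu_i=\lambda_i$. Then every position in row $i$ has the same depth in $\lambda$ and in $\nu$.*

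*Proof.* Put $\rho=\operatorname{rs}(\lambda)=\operatorname{rs}(\nu)$. We first show that
$$\lambda_r=\nu_s\ \Longrightarrow\ \rho_r=\rho_s.\tag{4}$$
For $j\le\lambda_r=\nu_s$ we have
$$h_\nu(s,j)-h_\lambda(r,j)=(\nu'_j-\lambda'_j)-(s-r),$$
and $\nu'_j-\lambda'_j\in\{0,1\}$ by (M). Counting hooks of length at most $k$ gives $\rho_s\ge\rho_r$ if $s>r$, and $\rho_s\le\rho_r$ if $s<r$. Since $\rho$ is weakly decreasing, (4) follows.

Suppose a bead chain of $\lambda$ steps from the bead of row $r$ to that of row $r^+$. The holes between these beads are exactly those in $[y_r-k,y_r]$, so $\lambda_{r^+}=\lambda_r-\rho_r$. The same rule holds in $\nu$.

By (4) and induction, bead chains starting from row $i$ in $\lambda$ and in $\nu$ therefore visit rows of the same lengths $L_0,L_1,\dots$. By (2), the depth of $(i,j)$ in either shape is $\#\{n:L_n\ge j\}$. ∎

**Lemma 4.** *In a row square, $c$ and $\tilde c$ have the same top cell.*

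*Proof.* By (M), $\operatorname{rs}(\mu)-\operatorname{rs}(\lambda)=\operatorname{rs}(\eta)-\operatorname{rs}(\nu)$. So the two tops lie in the same row $i$, and it remains to show $\nu_i=\lambda_i$. This is clear if $m$ is empty, so assume that $c$ is maximal.

Let $y$ be the bead of row $i$ in $\lambda$, so that $\operatorname{top}c=y+1$. Since $c$ is a cover, row $i$ of $\lambda$ has no hook of length $k$. Thus $y-k$ is a bead, say of row $s$. Also $y-k+1$ is a bead, since otherwise it would be an addable corner extending $c$. Hence $\lambda_s=\lambda_{s-1}$. As $\nu/\lambda$ is a horizontal strip, $\nu_s=\lambda_s$.

Consider the interval of $k+1$ integers ending at the bead of row $i$. In $\lambda$ it contains the beads of rows $i,\dots,s$. If $\nu_i>\lambda_i$, the corresponding interval for $\nu$ contains at most the beads of rows $i,\dots,s-1$, and so has more holes. This contradicts $\operatorname{rs}(\nu)_i=\operatorname{rs}(\lambda)_i$. ∎

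## 5. Proof of the theorem

For a $k$-shape tableau $T=(\lambda^0,\dots,\lambda^N)$, set $\chi_1=\chi^*_1=0$ and
$$\begin{aligned}
\chi_{n+1}-\chi_n&=\omega_{\lambda^n}(\operatorname{top}c_n,\operatorname{top}c_{n+1}),\\
\chi^*_{n+1}-\chi^*_n&=\omega_{\lambda^n}(\operatorname{bot}c_n,\operatorname{bot}c_{n+1}).
\end{aligned}$$
Put $\chi(T)=\sum_n\chi_n$ and $\chi^*(T)=\sum_n\chi^*_n$. By (1) and Lemma 2(a), for $T=Q$ and for $T=R$,
$$\operatorname{ch}(T)=\chi(T),\qquad \operatorname{coch}(T)=\tbinom N2-\chi^*(T).\tag{5}$$
For any $T$, Lemma 2(b) telescopes to $\chi^*_n-\chi_n=|c_n|-1$. Summing over $n$ gives
$$\chi^*(T)-\chi(T)=|\lambda^N|-N.\tag{6}$$

Suppose $T=(\lambda^n)$ and $U=(\nu^n)$ form a row ladder. By Lemma 4, the cells $a=\operatorname{top}c_n$ and $b=\operatorname{top}c_{n+1}$ are the same in $T$ and $U$. Thus $a$ is removable and $b$ is addable in both $\lambda^n$ and $\nu^n$, so their rows have the same lengths in the two shapes. Both positions in (3) lie in these rows. By Lemma 3, $\omega_{\lambda^n}(a,b)=\omega_{\nu^n}(a,b)$. Hence
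$$\chi(T)=\chi(U)\quad\text{for a row ladder.}$$

Transposition preserves depth and exchanges tops with bottoms. So in a column ladder, Lemma 4 shows that the bottoms $a,b$ are the same in $T$ and $U$. Both positions in (3) lie in the columns of $a$ and $b$, and Lemma 3 shows that their depths are unchanged. Hence
$$\chi^*(T)=\chi^*(U)\quad\text{for a column ladder.}$$

Let $m$ be the last move of the ladder, so that $|m|=|\nu^N|-|\lambda^N|$. By (6),
$$\bigl(\chi(T)-\chi(U)\bigr)+\bigl(\chi^*(U)-\chi^*(T)\bigr)=|m|.$$
The first summand vanishes for a row ladder and the second for a column ladder. In both cases, therefore,
$$\chi(T)-\chi(U)=\operatorname{ch}(m),\qquad \chi^*(U)-\chi^*(T)=\operatorname{coch}(m).$$
Summing over the ladders in (L) and applying (5) proves both identities. ∎

## Appendix. Row moves are horizontal strips

Let $\nu/\lambda$ be a row move with strings $s_1,\dots,s_r$. Call the number of boundary cells in a column its *size*. Let $s_1$ occupy the columns $j_1<\dots<j_\ell$, and let $j_0$ be the column of the cell expelled from its top row. Put $\sigma_t=\operatorname{cs}(\lambda)_{j_t}$ and $g_t=j_{t+1}-j_t$.

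The strings are translates. So $s_i$ occupies the columns $j_t+i-1$ with $1\le t\le\ell$, and it suffices to prove $g_t\ge r$ for $1\le t<\ell$. Moreover, just before $s_i$ is added, column $j_t+i-1$ has size $\sigma_t$, for $0\le t\le\ell$. Adding $s_i$ lowers the size of column $j_0+i-1$ by one, raises that of column $j_\ell+i-1$ by one, and changes no other size. In particular,
$$\sigma_\ell+1=\operatorname{cs}(\nu)_{j_\ell+r-1}\le\operatorname{cs}(\nu)_{j_0}=\sigma_0-1.\tag{7}$$

For $t<\ell$, the cell that $s_1$ expels from column $j_t$ is the lowest boundary cell of that column, so its hook length in $\lambda$ is $g_t+\sigma_t-1$. This hook length is $k$ for $t=0$, and $k-1$ or $k$ otherwise. Thus
$$g_0+\sigma_0=k+1,\qquad g_t+\sigma_t\in\{k,k+1\}.\tag{8}$$

Let $q$ be the largest index with $\sigma_q=\sigma_0$. By (7), $q<\ell$. Column $j_{q+1}$ has size less than $\sigma_0$ throughout the move: it is never raised if $q+1<\ell$, and if $q+1=\ell$ it is raised once and (7) applies. If $r>g_q$, however, this column would have size $\sigma_q=\sigma_0$ just before $s_{g_q+1}$ is added. Hence $r\le g_q$, and $g_q\le g_0$ by (8).

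Since $r\le g_0$, no column $j_t$ with $t\ge1$ is ever lowered. So $\sigma_t\le\operatorname{cs}(\nu)_{j_t}\le\operatorname{cs}(\nu)_{j_0}=\sigma_0-1$. Now (8) gives $g_t\ge k-\sigma_t\ge g_0\ge r$ for $1\le t<\ell$. ∎
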